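\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Weight}{\operatorname{w}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\compl}{\stackrel{c}{\hookrightarrow}}

\begin{document}
\title[Lipschitz-free spaces over nonseparable $C(K)$ spaces]{On the Lipschitz-free spaces over nonseparable $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

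\begin{abstract}
Let $K$ be an infinite Hausdorff compactum of weight $\kappa$. We prove that $\F(C(K))$ is isomorphic to $\F(c_0(\kappa))$ if and only if $C(K)$ admits a bi-Lipschitz embedding into some $c_0(\varGamma)$. We also prove, in ZFC, that $\ell_\infty$ admits no such embedding, nor a uniform or coarse one. Hence $\F(\ell_\infty)$ and $\F(c_0(\mathbf{c}))$ are not isomorphic, although their duals are.
\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz-free space $\F(X)$ retains only part of the metric structure of a Banach space $X$, and its dual $\Lip(X)$ may retain even less. Spaces of continuous functions illustrate this well. Dutrieux and Ferenczi \cite{DF} showed that all infinite-dimensional separable $C(K)$ spaces have isomorphic free spaces. Candido and Kaufmann \cite{CK} asked what remains of this result for nonmetrizable $K$, and gave sufficient conditions for $\Lip(C(K))$ to be isomorphic to $\Lip(c_0(\kappa))$, where $\kappa$ is the weight of $K$. Candido and Guzm\'an \cite{CG} later removed these conditions. Both papers obtain their projections as limits along ultrafilters, and these projections need not come from the preduals.

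In this work we solve the problem for the free spaces themselves, for all compacta and with no additional set-theoretic assumptions. The answer is a covering property from the theory of uniform spaces, the uniform Stone property. To apply it to $\ell_\infty$, we also answer a question of Godefroy, Lancien and Zizler \cite{GLZ}.

Section \ref{sec:term} fixes the notation and lists the known results that we use. The main theorems are stated in Section \ref{sec:main}. Section \ref{sec:aux} develops the tools, and Section \ref{sec:proofs} completes the proofs.

\section{Terminology}\label{sec:term}

For a pointed metric space $M$, $\Lip(M)$ is the space of real Lipschitz functions vanishing at the base point, normed by the Lipschitz constant. Its predual $\F(M)$ is the closed span of the evaluations $\delta(x)$, $x\in M$; see \cite{Weaver}. We write $X\sim Y$ if $X$ and $Y$ are isomorphic, and $X\compl Y$ if $X$ is isomorphic to a complemented subspace of $Y$. Closed balls are denoted by $B(x,r)$, and $t_+=\max\{t,0\}$.

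Cardinals are identified with initial ordinals, and $\mathbf{c}=2^\omega$. We write $B_\kappa$ for the closed unit ball of $c_0(\kappa)$, and $Q_J$ for the set of finitely supported functions $J\to[0,1]$ with the supremum metric. If $A\subset\varGamma$, we regard $c_0(A)$ as a subspace of $c_0(\varGamma)$. For $t>0$, $G_t$ is the set of vectors of $c_0(\varGamma)$ with all coordinates in $t\Z$. Every closed ball of radius $t/2$ meets $G_t$, and every closed ball of radius $3t/4$ contains only finitely many points of $G_t$. A number is \emph{dyadic} if it is of the form $2^m$, $m\in\Z$.

All topological spaces are Hausdorff. The weight of $Y$ is denoted by $\Weight(Y)$, and the \emph{local weight} of a point is the least weight of its neighborhoods. For an infinite compactum $K$, the density of $C(K)$ equals $\Weight(K)$, and $\Weight(K)\le|K|$. Weight and network weight coincide for locally compact spaces, so the weight of such a space is at most the sum of the weights of any subspaces that cover it (see \cite{Eng}). In particular, a compactum of infinite weight $\kappa$ has a point of local weight $\kappa$.

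For an open set $U\subset K$, $C_0(U)$ consists of the functions in $C(K)$ vanishing off $U$. For $H\subset K$ we put $\|f\|_H=\sup_H|f|$. Suprema and infima of functions are taken pointwise, and an empty supremum of nonnegative terms is $0$. A supremum or infimum of $L$-Lipschitz maps into $C(K)$ is $L$-Lipschitz whenever its values belong to $C(K)$.

An \emph{$(\varepsilon,\sigma)$-partition} of a metric space is a partition into sets of diameter at most $\varepsilon$ such that every closed ball of radius $\sigma$ meets only finitely many of them. The space has the \emph{uniform Stone property} if for every $\varepsilon>0$ it has an $(\varepsilon,\sigma)$-partition with some $\sigma>0$. This is equivalent to the usual requirement that uniform covers have point-finite uniform refinements. In one direction, slightly enlarge the members of a partition. In the other, assign to each point a member of the cover containing a ball of fixed radius around it.

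We will use the following known results.
\begin{enumerate}[(F1)]
\item \cite[Theorem 14]{HJS} For a Banach space $X$ the following are equivalent: $X$ has the uniform Stone property; its unit ball has it; $X$ embeds bi-Lipschitzly into some $c_0(\varGamma)$; it does so uniformly; it does so coarsely.
\item \cite[Theorem 3.1 and Corollary 3.3]{Kauf} If $X$ is a Banach space with unit ball $B_X$, then $\F(X)\sim\F(B_X)\sim(\bigoplus_{\N}\F(X))_{\ell_1}$.
\item \cite{Hajnal} If $\mu<\kappa$ are infinite cardinals and the sets $S_\alpha\subset\kappa$, $\alpha<\kappa$, have cardinality less than $\mu$, then there is $D\subset\kappa$ of cardinality $\kappa$ such that $\beta\notin S_\alpha$ for all distinct $\alpha,\beta\in D$.
\item (Hajnal and Juh\'asz, see \cite[Section 12]{Hodel}) If $\kappa$ is a singular strong limit cardinal, then every Hausdorff space of cardinality at least $\kappa$ has a discrete subspace of cardinality $\kappa$.
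\item (Erd\H{o}s and Rado, see \cite[Chapter 9]{Jech}) Every finite coloring of the $(n+1)$-element subsets of $\beth_n^+$ has a homogeneous set of order type $\omega_1$.
\end{enumerate}

\section{Objective and main results}\label{sec:main}

Our starting point is the separable case.

\begin{theorem}[Dutrieux, Ferenczi \cite{DF}]\label{DF}
If $K$ is an infinite metrizable compactum, then $\F(C(K))\sim\F(c_0)$.
\end{theorem}

Since $\F(X)$ has the same density as $X$, the only candidate to replace $c_0$ in general is $c_0(\Weight(K))$. This leads to the following problem, which is Question 1 of \cite{CK}.
\smallskip
\begin{quote}
\textbf{Question:} which infinite compacta $K$, of weight $\kappa$, satisfy $\F(C(K))\sim\F(c_0(\kappa))$? Which satisfy the weaker relation $\Lip(C(K))\sim\Lip(c_0(\kappa))$?
\end{quote}
\smallskip
In \cite{CK} the weaker relation was proved for $K=\beta\N$, and for every $K$ that has a cellular family of cardinality $\kappa$ and satisfies $C(K)\sim C(L)$ for some zero-dimensional $L$. It is now known to hold always.

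\begin{theorem}[Candido, Guzm\'an \cite{CG}]\label{CG}
If $K$ is an infinite compactum of weight $\kappa$, then $\Lip(C(K))\sim\Lip(c_0(\kappa))$.
\end{theorem}

Our main result answers the first part of the question completely.

\begin{theorem}\label{main}
For an infinite compactum $K$ of weight $\kappa$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\F(C(K))\sim\F(c_0(\kappa))$;
\item $\F(C(K))\compl\F(c_0(\varGamma))$ for some set $\varGamma$;
\item $C(K)$ embeds bi-Lipschitzly into $c_0(\varGamma)$ for some set $\varGamma$;
\item $C(K)$ is Lipschitz equivalent to a Lipschitz retract of $c_0(\kappa)$, and $B_\kappa$ is Lipschitz equivalent to a Lipschitz retract of $C(K)$.
\end{enumerate}
\end{theorem}

For metrizable $K$, condition (iii) is Aharoni's theorem \cite{Aharoni}, and we recover Theorem \ref{DF}. By (F1), the validity of (i) passes from $K$ to every infinite compactum $L$, with its own weight, such that $C(L)$ embeds uniformly or coarsely into $C(K)$. In particular, it passes to infinite continuous images. For instance, (i) holds for every infinite continuous image of the one-point compactification of a disjoint sum of metrizable compacta, as one sees by applying Aharoni's theorem to each summand.

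The passage from (iv) to (i) is the argument of \cite{DF}. The main difficulty in reaching (iv) is that $C(K)$ need not contain a linear copy of $c_0(\kappa)$. The implication from (ii) to (iii) has nothing to do with $C(K)$ spaces:

\begin{theorem}\label{invariant}
Let $X$ be a Banach space. If $\F(X)\compl\F(M)$ for some subset $M$ of a space $c_0(\varGamma)$, then $X$ has the uniform Stone property. In particular, whether a Banach space embeds bi-Lipschitzly into some $c_0(\varGamma)$ depends only on the isomorphism class of its free space.
\end{theorem}

Godefroy, Lancien and Zizler \cite{GLZ} asked whether $\ell_\infty$ embeds uniformly into some $c_0(\varGamma)$. H\'ajek, Johanis and Schlumprecht \cite{HJS} observed that it does not if $\mathbf{c}>\omega_\omega$, and recorded the question as open in ZFC. They also report that a published argument for the negative answer is incorrect, and that an argument of Pelant, mentioned in \cite{PR}, was never published.

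\begin{theorem}\label{ellinfty}
The space $\ell_\infty$ fails the uniform Stone property. Hence it has no uniform, coarse or bi-Lipschitz embedding into any $c_0(\varGamma)$.
\end{theorem}

Pelant, Holick\'y and Kalenda \cite{PHK} proved the same for $C([0,\omega_1])$, and for $C(K)$ with a certain scattered $K$ of height $\omega+1$. By Theorem \ref{main}, these compacta fail (i). Combining Theorems \ref{CG}, \ref{main} and \ref{ellinfty}, we also obtain:

\begin{corollary}
The spaces $\F(\ell_\infty)$ and $\F(c_0(\mathbf{c}))$ have isomorphic duals, but $\F(\ell_\infty)$ is not isomorphic to a complemented subspace of $\F(c_0(\varGamma))$ for any set $\varGamma$.
\end{corollary}

The failure of (i) for $[0,\omega_1]$ can also be deduced from Kalton's work \cite{Kalton}, since $\F(c_0(\mathbf{c}))$ embeds into $\ell_\infty$ while $C([0,\omega_1])$ has no bi-Lipschitz embedding there. That obstruction says nothing about $\ell_\infty$ itself.

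\section{Auxiliary Results}\label{sec:aux}

We begin with the tool needed for Theorem \ref{invariant}. For a $1$-Lipschitz function $h\ge0$ on a pointed metric space $M$ and $\mu\in\F(M)$, put
\[p_h(\mu)=\sup\{\langle f,\mu\rangle: f\in\Lip(M),\ \|f\|\le1,\ |f|\le h\}.\]
This is a seminorm dominated by the norm, and $p_h(\delta(u))\le h(u)$.

\begin{lemma}\label{average}
Let $\mu\in\F(M)$.
\begin{enumerate}[\upshape(a)]
\item $p_{\max\{h_0,\dots,h_k\}}(\mu)\le2\sum_{j=0}^kp_{h_j}(\mu)$.
\item Let $f\in\Lip(M)$ with $\|f\|\le1$, and let $h$ be chosen at random among finitely many nonnegative $1$-Lipschitz functions. If $\mathbb{P}(h(u)<|f(u)|)\le\theta$ for every $u\in M$, then $\langle f,\mu\rangle\le\mathbb{E}\,p_h(\mu)+4\theta\|\mu\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\|f\|\le1$, the truncation $f_h=\max\{-h,\min\{f,h\}\}$ belongs to the unit ball of $\Lip(M)$, and $|f_h|\le h$. If $|f|\le\max\{h,h'\}$, then $f-f_h$ is $2$-Lipschitz and $|f-f_h|\le h'$. Thus $p_{\max\{h,h'\}}\le p_h+2p_{h'}$, and (a) follows by induction.

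In (b), for any two points of $M$, the $2$-Lipschitz function $f-f_h$ vanishes at both with probability at least $1-2\theta$. Hence $\|f-\mathbb{E}f_h\|\le4\theta$, which gives the inequality.
\end{proof}

The next result yields the first half of condition (iv).

\begin{proposition}\label{extension}
Every Lipschitz map $f$ from a nonempty closed set $M\subset c_0(\varGamma)$ into a space $C(K)$ has a Lipschitz extension $c_0(\varGamma)\to C(K)$.
\end{proposition}
\begin{proof}
Assume that $f$ is $1$-Lipschitz. For each dyadic $t$ and $a\in G_t$ such that $B(a,t)$ meets $M$, choose $z_{t,a}\in M\cap B(a,t)$ and put
\[f_{t,a}(u)=f(z_{t,a})-2t-112(\|u-a\|-t/2)_+ .\]
It suffices to show that $\bar f(u)=\sup_{t,a}f_{t,a}(u)$ belongs to $C(K)$, and equals $f(u)$ for $u\in M$.

Suppose that $s=\|u-a\|>3t/4$. Choose a dyadic $t'$ with $2(s+t)\le t'<4(s+t)$, and $a'\in G_{t'}$ with $\|u-a'\|\le t'/2$. Then $z_{t,a}\in B(a',t')$, so $f_{t',a'}$ is defined and
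\[f_{t',a'}(u)\ge f(z_{t,a})-4t'\ge f(z_{t,a})-112s/3\ge f_{t,a}(u).\]
Thus only the terms with $\|u-a\|\le3t/4$ matter, and there are finitely many of them for each $t$. They satisfy $\dist(u,M)\le\|u-z_{t,a}\|\le7t/4$, whence
\[f_{t,a}(u)\le f(z)+\|u-z\|-t/4\qquad(z\in M).\]
If $u\notin M$, it follows that $\bar f(u)$ is a maximum of finitely many terms. If $u\in M$, it follows that $\bar f(u)\le f(u)$. In this case the terms with $\|u-a\|\le t/2$ also give $\bar f(u)\ge f(u)-7t/2$ for every dyadic $t$.
\end{proof}

The rest of this section is devoted to embedding $B_\kappa$ into $C(K)$, which is done in Proposition \ref{embedding}. This is easy when $K$ has a large discrete subspace, so we first record two situations where one exists.

\begin{lemma}\label{free}
Let $\mu<\kappa$ be infinite cardinals. If $L$ is locally compact, $\Weight(L)\ge\kappa$, and all points of $L$ have local weight less than $\mu$, then $L$ has a discrete subspace of cardinality $\kappa$.
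\end{lemma}
\begin{proof}
Choose recursively, for $\alpha<\kappa$, a point $k_\alpha\notin\bigcup_{\beta<\alpha}O_\beta$ and an open neighborhood $O_\alpha$ of $k_\alpha$ of weight less than $\mu$. Fix a base of $O_\alpha$ of cardinality less than $\mu$. Each $k_\beta\in O_\alpha$ has a basic neighborhood contained in $O_\beta$, and these neighborhoods are distinct for distinct $\beta$. So (F3) applies to $S_\alpha=\{\beta:k_\beta\in O_\alpha\}$.
\end{proof}

The next proof combines Arhangel'skii's closing-off construction of free sequences with a partition argument in the spirit of \cite{PR}.

\begin{lemma}\label{stronglimit}
If $C(K)$ has the uniform Stone property and $\kappa=\Weight(K)$ is an infinite strong limit cardinal, then $K$ has a discrete subspace of cardinality $\kappa$.
\end{lemma}
\begin{proof}
This is clear for $\kappa=\omega$, and follows from (F4) for singular $\kappa$. Let $\kappa$ be regular and uncountable, and suppose that there is no such subspace. Sets of cardinality less than $\kappa$ have closures of cardinality less than $\kappa$, since $|\overline D|\le2^{2^{|D|}}$.

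Every closed set $Y\subset K$ is an intersection of fewer than $\kappa$ open sets. Otherwise we could choose, for $\alpha<\kappa$, open sets $O_\alpha$ whose closures miss $Y$, and points $k_\alpha\in O_\alpha\setminus\bigcup_{\beta<\alpha}O_\beta$. The subspace $\{k_\alpha:\alpha<\kappa\}$ would be scattered. Its isolated points would be dense in it, and so there would be $\kappa$ of them.

Fix a $(1/2,1/n)$-partition of $C(K)$, and let $\theta=\beth_n^+<\kappa$. Construct increasing closed sets $Y_\eta$ and families $\mathcal{U}_\eta$ of open sets, $\eta<\theta$, all of cardinality less than $\kappa$, such that $\bigcap\mathcal{U}_\eta=Y_\eta$ and the following holds: a subfamily of $\bigcup_{\zeta\le\eta}\mathcal{U}_\zeta$ which does not cover $K$ does not cover $Y_{\eta+1}$. This is possible because there are fewer than $\kappa$ such subfamilies at each step. Choose $p\in K\setminus\bigcup_\eta Y_\eta$, sets $U_\eta\in\mathcal{U}_\eta$ missing $p$, and points $y_\eta\in Y_{\eta+1}\setminus\bigcup_{\zeta\le\eta}U_\zeta$. Let $f_\eta:K\to[0,1]$ be continuous, equal to $1$ on $Y_\eta$ and to $0$ off $U_\eta$. For an $n$-element set $A\subset\theta$ put $x_A=\frac1n\sum_{\eta\in A}f_\eta$. Evaluation at $y_{\max A}$ shows that
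\begin{equation}\label{far}\|x_A-x_{A'}\|=1\quad\text{whenever }\max A<\min A'.\end{equation}

Color an $(n+1)$-element subset of $\theta$ by the set of those $j\le n$ for which deleting its $j$-th element and deleting its $(j+1)$-th element give functions $x_A$ in the same member of the partition. Take a homogeneous set $D$ of order type $\omega_1$. For each $j\le n$ there are infinitely many $n$-element subsets of $D$ which differ only in the $j$-th element. The corresponding functions are within $1/n$ of each other, so two of them lie in the same member. Thus the color of $D$ is $\{1,\dots,n\}$. Moving one element at a time, we see that all $x_A$ with $A\subset D$ lie in one member, contrary to \eqref{far}.
\end{proof}

For other weights we first look for maps that determine the large coordinates of a vector up to few possibilities. Let $\lambda$ be an infinite cardinal. A Lipschitz map $u$ from $B_\kappa$ into a Banach space $Y$ is \emph{$\lambda$-thin} if there is $c>0$ such that, for all $g\in Y$ and $0<r\le1$, the set
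\[\{\alpha<\kappa:\ |x_\alpha|\ge r\text{ for some }x\in B_\kappa\text{ with }\|u(x)-g\|\le cr\}\]
has cardinality at most $\lambda$. Thinness is preserved by composition with a bi-Lipschitz embedding of $Y$. It is also preserved if we subtract from $u$ a Lipschitz map with values in a subspace of density at most $\lambda$.

If $|I|\le2^\lambda$, there is a family $\cS$ of at most $\lambda$ subsets of $I$ such that
\begin{equation}\label{cylinders}
\text{for all finite $J\subset I$ and $i\in J$, some $S(i,J)\in\cS$ satisfies }S(i,J)\cap J=\{i\}.
\end{equation}
Indeed, embed $I$ into $\{0,1\}^\lambda$ and take the traces of the basic clopen sets. We use these families much as almost disjoint families are used in \cite{AL,Kalton} to embed $c_0(\mathbf{c})$ into $\ell_\infty$.

\begin{lemma}\label{decode}
Let $\lambda<\kappa\le2^\lambda$ and let $u:B_\kappa\to c_0(\kappa)$ be $\lambda$-thin. There is a Lipschitz map $z:B_\kappa\to B_\lambda$ such that $x\mapsto(u(x),z(x))$ is a bi-Lipschitz embedding.
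\end{lemma}
\begin{proof}
Multiplying $u$ by a constant, assume that $c=5$. For finite $G\subset\kappa$ and dyadic $r\le1$, let $A_{G,r}$ be the set of all $\alpha$ such that $|x_\alpha|\ge r$ for some $x$ with $\dist(u(x),c_0(G))\le4r$. Since $c_0(G)$ is separable, there is an injection $e_{G,r}:A_{G,r}\to\lambda$. Apply \eqref{cylinders} to the set of finite subsets of $\kappa$. For finite $G\subset G'$ we get $S_{G,G'}\in\cS$ which contains $G$ and no other subset of $G'$.

Consider the tuples $\tau=(r,G,G',\alpha,q)$, where $r\le1$ is dyadic, $G\subset G'$ are finite, $\alpha\in A_{G,r}$, $q\in r\Z$ and $|q|\ge2r$. With $\min\emptyset=\infty$, put
\[b_\tau(x)=\Big(\min\Big\{r-|x_\alpha-q|,\ \min_{\gamma\in G}|u(x)_\gamma|-3r,\ \min_{\gamma\in G'}|u(x)_\gamma|-r\Big\}\Big)_+ .\]
These functions are uniformly Lipschitz, and $b_\tau\le r$. For fixed $x$ and $r$, only finitely many of them are nonzero at $x$. Call $(r,S_{G,G'},e_{G,r}(\alpha),q)$ the color of $\tau$. There are at most $\lambda$ colors. Taking the supremum of $b_\tau(x)$ over each color therefore defines a Lipschitz map $z:B_\kappa\to B_\lambda$.

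Let $x\ne y$. Choose $\alpha$ with $|x_\alpha-y_\alpha|=\|x-y\|$, and a dyadic $r$ with $4r\le\|x-y\|<8r$. We may assume that $|x_\alpha|\ge2r$. It suffices to show that $\|u(x)-u(y)\|\le r$ implies $\|z(x)-z(y)\|\ge r/2$. Let $q\in r\Z$ be nearest to $x_\alpha$, and let
\[G=\{\gamma:|u(x)_\gamma|>4r\},\qquad G'=\{\gamma:|u(x)_\gamma|>2r\}.\]
Then $\tau=(r,G,G',\alpha,q)$ is one of our tuples, and $b_\tau(x)\ge r/2$. Suppose that $\tau'=(r,H,H',\beta,q)$ has the same color and $b_{\tau'}(y)>0$. Then $|u(y)_\gamma|>3r$ on $H$, so $H\subset G'$. As $H\in S_{H,H'}=S_{G,G'}$, we get $H=G$, and then $\beta=\alpha$. But $|y_\alpha-q|>r$, a contradiction. So the coordinate of $z(y)$ at the color of $\tau$ is $0$.
\end{proof}

We give two constructions of thin maps, and both use the following notation. Given $0<\varepsilon\le1/2$, put $r_m=\varepsilon^m$, and for $x\in B_\kappa$ and $m\ge1$ define $x^m\in Q_\kappa$ by
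\[x^m_\alpha=\min\{1,(|x_\alpha|/r_m-1)_+\}.\]
The map $x\mapsto x^m$ is $1/r_m$-Lipschitz, and $x^m_\alpha=1$ if $|x_\alpha|\ge2r_m$. In particular, $x^m=1$ on $\supp x^l$ whenever $l<m$.

\begin{lemma}\label{ordered}
Suppose that $C(K)$ has the uniform Stone property, $\kappa=\Weight(K)$ is uncountable, and some open set $U\subset K$ is not a union of fewer than $\kappa$ compact sets. Then there is a $\lambda$-thin map $B_\kappa\to C(K)$ for some infinite $\lambda<\kappa$.
\end{lemma}
\begin{proof}
In this proof, compact subsets of $K$ are always taken inside $U$. For each such set $C$, fix a continuous $\varphi_C:K\to[0,1]$ which equals $1$ on $C$ and has compact support in $U$.

\smallskip
\emph{Claim. There is an infinite $\lambda<\kappa$ such that for every $\mu<\kappa$ there are compact sets $C_i$, $i<\mu$, with no compact set containing $C_i$ for more than $\lambda$ indices $i$.}
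\smallskip

Suppose not. Then there are cardinals $1=\theta_0<\omega=\theta_1<\theta_2<\dots<\kappa$ such that, for $k\ge2$, every indexed family of $\theta_k$ compact sets has $\theta_{k-1}$ members lying in one compact set. Fix a $(1/2,1/n)$-partition $\cP$ of $C_0(U)$. A \emph{position} is a sequence of at most $n$ compact sets. For $p=(C_1,\dots,C_n)$ put $x(p)=\frac1n\sum_j\varphi_{C_j}$, and say that $p$ \emph{forces} a family $\cS\subset\cP$ if $x(p)$ lies in a member of $\cS$. A shorter position $p$ forces $\cS$ if for every compact $B$ there is a compact $C\supset B$ such that the extension $(p,C)$ forces $\cS$.

We show by induction on $m=1,\dots,n$ that every position $p$ of length $n-m$ forces a family of cardinality less than $\theta_m$. Each one-step extension of $p$ forces a family of cardinality at most $\theta_{m-1}$. If the assertion fails for $p$, we can therefore choose recursively one-step extensions $p_i$ and families $\cS_i$, $i<\theta_m$, with $|\cS_i|\le\theta_{m-1}$, such that
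\begin{equation}\label{force}
p_i\text{ forces }\cS_i,\qquad p_i\text{ does not force }\cT_i=\textstyle\bigcup_{i'<i}\cS_{i'}.
\end{equation}
Now perform the following operation for $k=m,m-1,\dots,2$, each time starting with $\theta_k$ positions. For each $p_i$ choose a compact $B_i$ such that no extension of $p_i$ by a superset of $B_i$ forces $\cT_i$. Let $C^i$ be the last term of $p_i$. Keep $\theta_{k-1}$ indices for which the sets $B_i\cup\supp\varphi_{C^i}$ lie in one compact set $B$. Extend each remaining $p_i$ by a superset of $B$ so that it still forces $\cS_i$. This preserves \eqref{force}.

We end with infinitely many positions $p_i$ of length $n$. By \eqref{force}, the functions $x(p_i)$ lie in distinct members of $\cP$. Their first $n-m$ summands coincide. The successive sets $B$ increase, and for each of them the remaining summands chosen before it vanish off $B$, while those chosen after it equal $1$ on $B$. So at each point of $U$ at most one summand depends on $i$. Hence the functions $x(p_i)$ are within $1/n$ of each other, which is impossible. This completes the induction.

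Thus the empty position forces a family $\cS$ with $|\cS|<\kappa$. Pick $g_P\in P$ for each $P\in\cS$. For every compact $B$, some $P\in\cS$ contains a function equal to $1$ on $B$, and then $B\subset\{g_P\ge1/2\}$. So the compact sets $\{g_P\ge1/2\}$, $P\in\cS$, cover $U$. This contradiction proves the claim.

\smallskip
Cover $U$ by open sets $O_\xi$, $\xi<\kappa$, with compact closures in $U$, and choose $k_\alpha\in U\setminus\bigcup_{\xi\le\alpha}O_\xi$. Every compact set contains $k_\alpha$ for fewer than $\kappa$ indices $\alpha$. By homogeneity, if $\varepsilon$ is small enough, then $C_0(U)$ has an $(r_m/2,2r_{m+1})$-partition $\cP_m$ for every $m\ge1$. For $P\in\cP_m$ let
\[A_{m,P}=\{\alpha: f(k_\alpha)\ge r_m\text{ for some }f\in P\}.\]
For any fixed $f_0\in P$, these points $k_\alpha$ lie in the compact set $\{f_0\ge r_m/2\}$, so $|A_{m,P}|<\kappa$. Let $(C_{m,P,\alpha})_{\alpha\in A_{m,P}}$ be a family given by the claim.

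Define $1$-Lipschitz maps $u_m:B_\kappa\to C_0(U)$ recursively by $u_0=0$ and
\[u_m(x)=\max\Big\{u_{m-1}(x),\ r_m\sup_F\big(\min_{\alpha\in F}x^m_\alpha\big)\varphi_{C(F,m)}\Big\}.\]
Here $F$ runs over the nonempty finite subsets of $\kappa$. The set $C(F,m)$ is the union of $\{k_\alpha:\alpha\in F\}$ and, if $m\ge2$, of all $C_{m-1,P,\alpha}$ such that $\alpha\in F\cap A_{m-1,P}$ and $P\in\cP_{m-1}$ meets $u_{m-1}(B_\kappa\cap c_0(F))$. This last set is norm compact, so it meets finitely many $P$, and $C(F,m)$ is compact. The map $u=\sup_mu_m$ is $1$-Lipschitz, and $\|u(x)-u_m(x)\|\le r_{m+1}$.

Let $g\in C_0(U)$ and $0<r\le1$, and take $m\ge1$ with $2r_m\le r<2r_{m-1}$. Suppose that $|x_\alpha|\ge r$ and $\|u(x)-g\|\le\varepsilon^2r/4$, so that $\|u(x)-g\|<r_{m+1}/2$. Then $u_m(x)$ lies in one of the finitely many $P\in\cP_m$ meeting $B(g,2r_{m+1})$, and $\alpha\in A_{m,P}$. The value $u_m(x)$ does not change if we replace the coordinates of $x$ outside $F=\supp x^m$ by zeros. So $C_{m,P,\alpha}\subset C(F,m+1)$. Since $x^{m+1}=1$ on $F$, we have $u(x)\ge r_{m+1}$ on $C_{m,P,\alpha}$. Hence $C_{m,P,\alpha}$ lies in the compact set $\{g\ge r_{m+1}/2\}$. For each $P$ this leaves at most $\lambda$ values of $\alpha$, so $u$ is $\lambda$-thin.
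\end{proof}

The second construction treats one scale at a time. Let $\lambda<\kappa$ be infinite cardinals and let $H\subset K$ be closed. A \emph{$(\kappa,\lambda)$-code on $H$} is a $2$-Lipschitz map $v:Q_\kappa\to C(K)$, with $0\le v\le1$, such that for every $g\in C(K)$ the set
\begin{equation}\label{code}
\{\alpha<\kappa:\ x_\alpha=1\text{ for some }x\in Q_\kappa\text{ with }\|v(x)-g\|_H<1/4\}
\end{equation}
has cardinality at most $\lambda$. We glue maps together with a weighted form of the lattice formula from the Stone--Weierstrass theorem.

\begin{lemma}\label{glue}
Let $(P_i)_{i\in J}$ be pairwise disjoint closed subsets of $K$. For $i\ne j$, let $h_{ij}:K\to[0,1]$ be continuous, equal to $1$ on $P_i$ and to $0$ on $P_j$. Let $a:M\to Q_J$ and $v_i:M\to C(K)$ be $L$-Lipschitz maps on a metric space $M$, with $0\le v_i\le1$. Then
\begin{equation}\label{formula}
v(x)=\sup_i\min\Big\{a_i(x),\ v_i(x),\ \inf_{j\ne i}\max\{1-a_j(x),h_{ij}\}\Big\}
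\end{equation}
is an $L$-Lipschitz map into $C(K)$, and $0\le v(x)\le\sup\{v_i(x):a_i(x)>0\}$. If $a_i(x)=1$, then $v(x)=v_i(x)$ on $P_i$.
\end{lemma}
\begin{proof}
Only the finitely many indices in $\supp a(x)$ affect the formula, so $v(x)$ is continuous. The estimates are immediate. If $a_i(x)=1$, then on $P_i$ the $i$-th term equals $v_i(x)$, while the term with index $i'\ne i$ is at most $h_{i'i}=0$.
\end{proof}

For $\cG\subset C(K)$, the \emph{$\cG$-fibers} of $H$ are the maximal subsets of $H$ on which all members of $\cG$ are constant.

\begin{lemma}\label{fourcodes}
There is a $(\kappa,\lambda)$-code on $H$ in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $H$ has a discrete subspace of cardinality $\kappa$;
\item $\kappa\le2^\lambda$, and $H$ contains $\lambda$ pairwise disjoint closed sets of weight at least $\kappa$;
\item $\Weight(H)\ge\kappa$, and for some $\cG\subset C(K)$ with $|\cG|\le\lambda$, the weights of any fewer than $\kappa$ of the $\cG$-fibers of $H$ have sum less than $\kappa$;
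\item $\kappa=\sup_{\xi<\rho}\kappa_\xi$ with $\rho\le\lambda$, and there are $(\kappa_\xi,\lambda)$-codes on pairwise disjoint closed sets $H_\xi\subset H$.
\end{enumerate}
\end{lemma}
\begin{proof}
All auxiliary functions below belong to $C(K)$ and take values in $[0,1]$. Note that any two vectors $x,y$ occurring in \eqref{code} satisfy $\|v(x)-v(y)\|_H<1/2$.

(a) Choose $k_\alpha\in H$ and $f_\alpha$ with $f_\alpha(k_\alpha)=1$ and $f_\alpha(k_\beta)=0$ for $\beta\ne\alpha$. Put $v(x)=\sup_\alpha x_\alpha f_\alpha$. Since $v(x)(k_\alpha)=x_\alpha$, the sets \eqref{code} are finite.

(b) Take $\cS$ as in \eqref{cylinders} with $I=\kappa$, and disjoint closed sets $P_S\subset H$, $S\in\cS$, of weight at least $\kappa$. Fewer than $\kappa$ functions cannot separate the points of $P_S$. So we can choose recursively $f_{S,\alpha}$, $\alpha<\kappa$, taking the values $0$ and $1$ at two points of $P_S$ which are not separated by the preceding functions. Then $\|f_{S,\alpha}-f_{S,\beta}\|_{P_S}\ge1/2$ for $\alpha\ne\beta$. Apply Lemma \ref{glue} to
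\begin{align*}
a_S(x)&=\sup\Big\{\min\big\{1,2\min_{\beta\in G}x_\beta\big\}:\ G\text{ finite},\ \alpha\in G,\ S(\alpha,G)=S\Big\},\\
v_S(x)&=\sup_{\alpha\in S}\min\{(2x_\alpha-1)_+,f_{S,\alpha}\}.
\end{align*}
If $x_\alpha=1$, let $G=\{\beta:x_\beta\ge1/2\}$ and $S=S(\alpha,G)$. Then $a_S(x)=1$, and $v(x)=f_{S,\alpha}$ on $P_S$. So each $S$ accounts for at most one element of \eqref{code}.

(c) We choose distinct fibers $P_\alpha$ and functions $f_\alpha$, $\alpha<\kappa$, such that $f_\alpha$ takes the values $0$ and $1$ at two points of $P_\alpha$ which are not separated by any $f_\beta$, $\beta<\alpha$. At step $\alpha$, take $\cG$, the preceding $f_\beta$, and enough functions to separate the points of each preceding $P_\beta$. Fewer than $\kappa$ functions are needed, so two points of $H$ remain unseparated. They lie in a new fiber, and the recursion continues.

Apply Lemma \ref{glue} with $a(x)=x$ and $v_\alpha(x)=f_\alpha$. We can take all the $h_{\alpha\beta}$ from a family of cardinality at most $\lambda$, by composing members of $\cG$ with rational piecewise linear functions. Suppose that \eqref{code} has more than $\lambda$ elements. By the pigeonhole principle, two vectors $x,y$ occurring there have supports $\{\alpha_1,\dots,\alpha_m\}$ and $\{\beta_1,\dots,\beta_m\}$ such that
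\[\alpha_1<\beta_1,\qquad x_{\alpha_1}=y_{\beta_1}=1,\qquad h_{\alpha_i\alpha_j}=h_{\beta_i\beta_j}\quad(i\ne j).\]
On $P_{\beta_1}$ we have $h_{\alpha_1\alpha_j}=1$ and $h_{\alpha_j\alpha_1}=0$ for $j\ne1$. So \eqref{formula} gives $v(x)=f_{\alpha_1}$ and $v(y)=f_{\beta_1}$ there. Hence $\|v(x)-v(y)\|_H\ge1/2$, a contradiction.

(d) Let $v_\xi$ be the given codes, and let $\xi(\alpha)$ be the least $\xi$ with $\alpha<\kappa_\xi$. Apply Lemma \ref{glue} to the sets $H_\xi$, the maps $x\mapsto v_\xi(x|_{\kappa_\xi})$, and $a_\xi(x)=\sup\{x_\alpha:\xi(\alpha)=\xi\}$. Then \eqref{code} is covered by the $\rho$ corresponding sets for the codes $v_\xi$.
\end{proof}

Two topological lemmas will show that these cases suffice.

\begin{lemma}\label{trichotomy}
Let $\lambda<\mu\le\nu$ be infinite cardinals and let $H\subset K$ be closed. Then one of the following holds:
\begin{enumerate}[\upshape(1)]
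\item $H$ contains $\lambda$ pairwise disjoint closed sets of weight at least $\mu$;
\item for some $\cG\subset C(K)$ with $|\cG|\le\lambda$, all $\cG$-fibers of $H$ have weight less than $\nu$;
\item $H$ has a closed subspace of weight at least $\nu$ in which at most one point has local weight at least $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all three fail. Then each closed $Z\subset H$ of weight at least $\nu$ contains two disjoint closed sets of weight at least $\mu$. Let $g_Z\in C(K)$ be $0$ on one of them and $1$ on the other. Put $\cG_0=\emptyset$. Obtain $\cG_{\eta+1}$ from $\cG_\eta$ by adding $g_Z$ for every $\cG_\eta$-fiber $Z$ of weight at least $\nu$, and take unions at limit steps.

Since (1) fails, $|\cG_\lambda|\le\lambda$. Since (2) fails, some $\cG_\lambda$-fiber has weight at least $\nu$. Let $Z_\eta$ be the $\cG_\eta$-fiber containing it. The function $g_{Z_\eta}$ is constant on $Z_{\eta+1}$, so $Z_\eta\setminus Z_{\eta+1}$ contains a closed set of weight at least $\mu$ for each $\eta<\lambda$. Thus (1) holds, a contradiction.
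\end{proof}

A family $(H_\xi)_{\xi<\rho}$ of compact subsets of a space $L$ is \emph{escaping} if its members are pairwise disjoint and every compact subset of $L$ misses $H_\xi$ for all sufficiently large $\xi$.

\begin{lemma}\label{escape}
Let $\kappa$ be singular, $\rho=\cf\kappa$, and let $(\kappa_\xi)_{\xi<\rho}$ be infinite cardinals strictly increasing to $\kappa$. Let $L$ be locally compact of weight $\kappa$, with no point of local weight $\kappa$ and no discrete subspace of cardinality $\kappa$. Then $L$ has an escaping family $(H_\xi)_{\xi<\rho}$ with $\Weight(H_\xi)>\kappa_\xi$.
\end{lemma}
\begin{proof}
For infinite $\mu<\kappa$, let $L_\mu$ be the open set of points of local weight less than $\mu$. Every compact subset of $L$ lies in some $L_\mu$. By Lemma \ref{free}, $\Weight(L_\mu)<\kappa$, so $L\setminus L_\mu$ has weight $\kappa$. By the same lemma, the weights of the compact subsets of $L\setminus L_\mu$ are unbounded in $\kappa$. Recursively choose $\mu_\xi\in[\kappa_\xi,\kappa)$ such that $L_{\mu_\xi}$ contains all preceding $H_\zeta$, and then a compact $H_\xi\subset L\setminus L_{\mu_\xi}$ of weight greater than $\kappa_\xi$.
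\end{proof}

\begin{proposition}\label{codes}
Let $\lambda<\kappa\le2^\lambda$ be infinite cardinals and let $H\subset K$ be closed. There is a $(\kappa,\lambda)$-code on $H$ in each of the following cases:
\begin{enumerate}[\upshape(A)]
\item $\Weight(H)>\kappa$;
\item $\Weight(H)=\kappa$ and $\cf\kappa\le\lambda$;
\item $\Weight(H)=\kappa$ is regular, and every open subset of $K$ is a union of fewer than $\kappa$ compact sets.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{trichotomy} with $\mu=\kappa$, taking $\nu=\kappa^+$ in case (A) and $\nu=\kappa$ otherwise. Alternative (1) is covered by Lemma \ref{fourcodes}(b), so we consider the other two.

(A) Under (2), Lemma \ref{fourcodes}(c) gives a $(\kappa^+,\lambda)$-code, which we restrict to $Q_\kappa$. Under (3), remove the exceptional point, if any, and apply Lemmas \ref{free} and \ref{fourcodes}(a).

(B) Let cardinals $\kappa_\xi>\lambda$, $\xi<\cf\kappa$, strictly increase to $\kappa$. By (A) and Lemma \ref{fourcodes}(d), we are done if we find disjoint closed sets $H_\xi\subset H$ with $\Weight(H_\xi)>\kappa_\xi$. Under (2), either the weights of the fibers are bounded below $\kappa$, and Lemma \ref{fourcodes}(c) applies, or we can choose the $H_\xi$ among the fibers. Under (3), remove the exceptional point. Then either Lemma \ref{fourcodes}(a) applies, or Lemma \ref{escape} provides the $H_\xi$.

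(C) Under (2), Lemma \ref{fourcodes}(c) applies. Alternative (3) is impossible. Indeed, the subspace with its exceptional point removed would be a union of fewer than $\kappa$ compact sets, each of weight less than $\kappa$.
\end{proof}

To pass from codes to thin maps, we place each scale of a vector outside the region used by its larger scales.

\begin{lemma}\label{scales}
Let $\rho\le\lambda$ be an infinite cardinal, and let $(\kappa_\xi)_{\xi<\rho}$ be nondecreasing with supremum $\kappa$. Suppose that an open set $U\subset K$ has an escaping family $(H_\xi)_{\xi<\rho}$ with a $(\kappa_\xi,\lambda)$-code $v_\xi$ on each $H_\xi$. Then there is a $\lambda$-thin map $B_\kappa\to C(K)$.
\end{lemma}
\begin{proof}
After multiplying by a cutoff function, we may assume that all values of $v_\xi$ are supported in one compact set $C_\xi\subset U$. By recursion on $m\ge1$, choose $\xi(F,m)<\rho$ for every nonempty finite $F\subset\kappa$ so that $F\subset\kappa_{\xi(F,m)}$ and
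\[H_{\xi(F,m)}\cap C_{\xi(G,l)}=\emptyset\quad\text{whenever }\emptyset\ne G\subset F\text{ and }l<m.\]
Take $\varepsilon=1/8$. Let $u_m$ be given by Lemma \ref{glue} for the sets $H_\xi$, the maps $x\mapsto v_\xi(x^m|_{\kappa_\xi})$, and
\[a_\xi(x)=\sup\Big\{\min_{\alpha\in F}x^m_\alpha:\ \xi(F,m)=\xi\Big\}.\]
Then $u=\sup_mr_mu_m$ is a $2$-Lipschitz map from $B_\kappa$ into $C(K)$.

Let $g\in C(K)$ and $0<r\le1$, and take $m\ge1$ with $2r_m\le r<16r_m$. Suppose that $|x_\alpha|\ge r$ and $\|u(x)-g\|\le r/128$. Put $F=\{\beta:x^m_\beta=1\}$ and $\xi=\xi(F,m)$, so that $\alpha\in F\subset\kappa_\xi$. For $l<m$ we have $\supp x^l\subset F$, and hence $u_l(x)=0$ on $H_\xi$. The terms with $l>m$ are at most $r_m/8$. Therefore
\[\|v_\xi(x^m|_{\kappa_\xi})-g/r_m\|_{H_\xi}<1/4.\]
For each $\xi$ this leaves at most $\lambda$ values of $\alpha$.
\end{proof}

\begin{proposition}\label{thin}
Suppose that $C(K)$ has the uniform Stone property, $\kappa=\Weight(K)$ is infinite, and $K$ has no discrete subspace of cardinality $\kappa$. Then there is a $\lambda$-thin map $B_\kappa\to C(K)$ for some infinite $\lambda$ with $\lambda<\kappa\le2^\lambda$.
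\end{proposition}
\begin{proof}
By Lemma \ref{stronglimit}, there is an infinite $\lambda$ with $\lambda<\kappa\le2^\lambda$. If $\kappa$ is singular, we also take $\lambda\ge\cf\kappa$. Since a $\lambda$-thin map remains thin when $\lambda$ is increased, Lemma \ref{ordered} allows us to assume that every open subset of $K$ is a union of fewer than $\kappa$ compact sets. Let $K_0$ be the set of points of local weight $\kappa$.

If $K_0$ is infinite, choose disjoint open sets $U_n$, $n<\omega$, which meet $K_0$, and compact sets $H_n\subset U_n$ of weight $\kappa$. They form an escaping family in $\bigcup_nU_n$. Apply Proposition \ref{codes}(B) or (C), and then Lemma \ref{scales} with $\kappa_n=\kappa$.

If $K_0$ is finite, then $L=K\setminus K_0$ has weight $\kappa$, while its compact subsets have smaller weight. By our assumption, $\kappa$ must be singular. Apply Lemma \ref{escape} with $\kappa_\xi>\lambda$, then Proposition \ref{codes}(A) to each $H_\xi$ and $\kappa_\xi$, and finally Lemma \ref{scales}.
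\end{proof}

\begin{proposition}\label{embedding}
If $C(K)$ has the uniform Stone property and $\Weight(K)\ge\kappa\ge\omega$, then $B_\kappa$ embeds bi-Lipschitzly into $C(K)$.
\end{proposition}
\begin{proof}
We use induction on $\kappa$. Passing to a closed unital subalgebra of density $\kappa$, we may assume that $\Weight(K)=\kappa$. If $K$ has a discrete subspace of cardinality $\kappa$, take $k_\alpha,f_\alpha$ as in the proof of Lemma \ref{fourcodes}(a). The function $\sup_\alpha(x_\alpha)_+f_\alpha-\sup_\alpha(-x_\alpha)_+f_\alpha$ is continuous, depends $2$-Lipschitzly on $x$, and equals $x_\alpha$ at $k_\alpha$. This gives the embedding.

Suppose now that there is no such subspace. We first find an infinite $\lambda<\kappa\le2^\lambda$, an open neighborhood $V$ of a point $p$ of local weight at least $\lambda$, and a $\lambda$-thin map $u:B_\kappa\to C(K)$ whose values vanish on $V$.

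If $K$ has two points of local weight $\kappa$, let $U$ and $V$ be disjoint open neighborhoods of them. The functions constant off $U$ form the space of continuous functions on the one-point compactification of $U$. Apply Proposition \ref{thin} to this compactification, and subtract the value at infinity.

If $K$ has only one such point, take a $\lambda$-thin map $u_0$ from Proposition \ref{thin}. By Lemma \ref{free}, some other point $p$ has local weight at least $\lambda$. Increase $\lambda$ to this local weight. Let $\varphi\in C(K)$ be supported in a compact neighborhood of $p$ of weight $\lambda$, and equal to $1$ on an open set $V\ni p$. Since $\varphi\,C(K)$ has density at most $\lambda$, the map $u=(1-\varphi)u_0$ is $\lambda$-thin.

In both cases $p$ is not isolated, so $V$ contains disjoint nonempty open sets $V'\ni p$ and $V''$. Let $L$ be the one-point compactification of $V'$. Then $\Weight(L)\ge\lambda$, and $C(L)\sim C_0(V')\oplus\R$ is isomorphic to a subspace of $C_0(V)$. The induction hypothesis gives a bi-Lipschitz embedding $E:B_\lambda\to C_0(V)$.

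By (F1), there is a bi-Lipschitz embedding $\Phi:C(K)\to c_0(\varGamma)$. Since $C(K)$ has density $\kappa$, we may take $\varGamma=\kappa$. Apply Lemma \ref{decode} to $\Phi\circ u$ to obtain $z$. The values of $u$ vanish on $V$ and those of $E$ vanish off $V$, so $x\mapsto u(x)+E(z(x))$ is a bi-Lipschitz embedding.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{invariant}]
We may assume that $X\ne\{0\}$ and that $0\in M$ is the base point. Fix operators $T:\F(X)\to\F(M)$ and $S:\F(M)\to\F(X)$ such that $ST$ is the identity and $\|T\|=1$. Put $C=\|S\|\ge1$ and $\theta=1/(200C)$. Fix a unit vector $e\in X$. By (F1), it suffices to prove that $B=B(2e,1)$ has the uniform Stone property. Given $\varepsilon>0$, choose $k\ge1$ and then $0<r<1$ such that
\[4(k+1)r+12(1-\theta)^k\le\varepsilon,\]
and put $\eta=4\theta r$. For $x\in X$ let $\mu_x=T\delta(x)$ and $\nu_x=\mu_x-\mu_{x+re}$.

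For finite $A\subset\varGamma$, let $d_A(u)=\sup_{\gamma\notin A}|u_\gamma|$ and $q_A=p_{d_A}$. Regard $\F(M)$ as a subspace of $\F(c_0(\varGamma))$, and let $P_A$ be the coordinate projection onto $c_0(A)$. If $f$ is $1$-Lipschitz on $c_0(\varGamma)$, then $f-f\circ P_A$ is $2$-Lipschitz and bounded in modulus by $d_A$. Hence
\begin{equation}\label{near}\dist\big(\mu,\F(c_0(A))\big)\le2q_A(\mu)\qquad(\mu\in\F(M)).\end{equation}
Also $\inf_Aq_A(\mu)=0$, as one sees first for finitely supported $\mu$. For each $z\in X$ choose a finite $A_z$ with $q_{A_z}(\mu_z)\le r$. Our aim is to replace these arbitrary sets by sets controlled by a Lipschitz map.

For each dyadic $t$ and $a\in G_t$ such that $B(a,3t/4)$ meets $M$, choose a point $u_{t,a}$ in this intersection. Choose also a finite set $D_{t,a}\subset X$ such that $S\delta(u_{t,a})$ is within $t$ of the span of $\delta(D_{t,a})$. For $a=0$ take $u_{t,a}=0$ and $D_{t,a}=\emptyset$. For $\gamma\in\varGamma$ and $u\in M$ put
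\[h_\gamma(u)=\sup\big\{(3t/4-\|u-a\|)_+:\ \gamma\in A_z\text{ for some }z\in D_{t,a}\big\}.\]
If $a\ne0$ and $3t/4-\|u-a\|>s>0$, then $s<t<4\|u\|$. For fixed $u$ and $s$ there are thus finitely many such pairs $(t,a)$. So each $h_\gamma$ is finite and $1$-Lipschitz, and $(h_\gamma(u))_\gamma\in c_0(\varGamma)$. By density, $(p_{h_\gamma}(\mu))_\gamma\in c_0(\varGamma)$ for all $\mu\in\F(M)$. Therefore
\[\psi(x)=(p_{h_\gamma}(\nu_x))_{\gamma\in\varGamma}\]
defines a $2$-Lipschitz map $B\to c_0(\varGamma)$, and the sets $E_x=\{\gamma:\psi(x)_\gamma\ge\eta\}$ are finite. We claim that
\begin{equation}\label{capture}q_{E_x}(\mu_x)\le\varepsilon\qquad(x\in B).\end{equation}

Fix $x\in B$ and put $Z=A_x\setminus E_x$. If $Z$ is empty, \eqref{capture} is clear. Otherwise, we first show that no probability measure $\pi$ on $Z$ satisfies
\begin{equation}\label{heavy}\pi(A_z\cap Z)\ge1-\theta\quad\text{for all }z\in B(x,r).\end{equation}
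The function $f_x(z)=(r-\|z-x\|)_+$ belongs to $\Lip(X)$. Put $g=S^*f_x/(24C)$, so that $\|g\|\le1$ and $\langle g,\nu_x\rangle=r/(24C)$. Let $u\in M$ with $g(u)\ne0$. Choose a dyadic $t$ with $4|g(u)|<t\le8|g(u)|$, and $a\in G_t$ with $\|u-a\|\le t/2$. Then $\|u-u_{t,a}\|\le5t/4$, whence
\[|\langle f_x,S\delta(u_{t,a})\rangle|\ge3Ct-5Ct/4>t.\]
So $f_x$ does not vanish on $D_{t,a}$, and there is $z\in D_{t,a}\cap B(x,r)$. For every $\gamma\in A_z$ we have $h_\gamma(u)\ge t/4>|g(u)|$. If \eqref{heavy} held, Lemma \ref{average}(b) would therefore give
\[\frac r{24C}\le\sum_{\gamma\in Z}\pi(\gamma)\psi(x)_\gamma+4\theta\|\nu_x\|\le\eta+4\theta r=\frac r{25C},\]
which is absurd.

There are only finitely many sets of the form $A_z\cap Z$. By the minimax theorem, there is a random point $z\in B(x,r)$, taking finitely many values, such that $\mathbb{P}(\gamma\in A_z)\le1-\theta$ for every $\gamma\in Z$. Take independent copies $z_1,\dots,z_k$, and let $A=A_x\cap A_{z_1}\cap\dots\cap A_{z_k}$. Since $q_{A_z}(\mu_x)\le2r$ for $z\in B(x,r)$, Lemma \ref{average}(a) gives $q_A(\mu_x)\le4(k+1)r$. Each $\gamma\notin E_x$ belongs to $A$ with probability at most $(1-\theta)^k$. A nonzero value $d_{E_x}(u)$ is attained at some such $\gamma$, so
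\[\mathbb{P}\big(d_A(u)<d_{E_x}(u)\big)\le(1-\theta)^k\qquad(u\in M).\]
As $\|\mu_x\|\le3$, Lemma \ref{average}(b) yields $q_{E_x}(\mu_x)\le4(k+1)r+12(1-\theta)^k$. This proves \eqref{capture}.

For each finite $E\subset\varGamma$, fix a dense sequence $(m^E_n)_n$ in $\F(c_0(E))$. By \eqref{near} and \eqref{capture}, for $x\in B$ there is a least $n=n(x)$ with $\|\mu_x-m_n^{E_x}\|\le4\varepsilon$. Partition $B$ according to the value of $(E_x,n(x))$. Since $\|x-y\|\le C\|\mu_x-\mu_y\|$, the members have diameter at most $8C\varepsilon$.

Let $\sigma=\eta/4<\varepsilon$ and fix $x\in B$. For $y\in B\cap B(x,\sigma)$, the set $E_y$ is contained in the finite set $\{\gamma:\psi(x)_\gamma\ge\eta/2\}$. If $E$ is one of these sets $E_y$, then $\dist(\mu_x,\F(c_0(E)))\le2\varepsilon+\sigma$, so $\|\mu_x-m^E_n\|\le3\varepsilon$ for some $n$. This $n$ bounds $n(y)$ for all $y\in B\cap B(x,\sigma)$ with $E_y=E$. We have thus found an $(8C\varepsilon,\sigma)$-partition of $B$.

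The last assertion of the theorem now follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{invariant} and (F1).

Assume (iii). Since $C(K)$ has density $\kappa$, there is a bi-Lipschitz embedding $\Phi:C(K)\to c_0(\kappa)$. Its range is closed, and Proposition \ref{extension} extends $\Phi^{-1}$ to $c_0(\kappa)$. So $\Phi(C(K))$ is a Lipschitz retract of $c_0(\kappa)$. By (F1) and Proposition \ref{embedding}, $C(K)$ contains a bi-Lipschitz copy of $B_\kappa$. The space $c_0(\kappa)$ is an absolute Lipschitz retract \cite[Proposition 12]{CK}, and hence so is its Lipschitz retract $B_\kappa$. Thus the inverse of the embedding of $B_\kappa$ extends to a Lipschitz map $C(K)\to B_\kappa$ \cite[Proposition 1.2]{BL}. This proves (iv).

Lipschitz retractions induce projections between free spaces. So (iv) and (F2) give
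\[\F(C(K))\compl\F(c_0(\kappa))\sim\F(B_\kappa)\compl\F(C(K)).\]
By (F2), these spaces are isomorphic to their countable $\ell_1$-sums. Now (i) follows by Pe\l czy\'nski's decomposition method.
\end{proof}

The last proof uses interlacing chains, an idea going back to Pelant's treatment of $C([0,\omega_1])$; see \cite{PHK}. Here functions from $\omega$ to $\omega$ take the place of countable ordinals.

\begin{proof}[Proof of Theorem \ref{ellinfty}]
Let $s$ be a finite sequence in $\omega$, of length $|s|$. Call $D\subset\omega^\omega$ \emph{$s$-dominating} if for every $h\in\omega^\omega$ some $f\in D$ extends $s$ and satisfies $f(m)\ge h(m)$ for all $m\ge|s|$. We need the following observation.

\smallskip
$(*)$ \emph{If $\omega^\omega=\bigcup_{i<\omega}D_i$ and $l_i\in\omega$, then some $D_i$ is $s$-dominating for some $s$ with $|s|\ge l_i$.}
\smallskip

Otherwise, let $h_{i,s}$ witness the failure for $D_i$ and $s$ when $|s|\ge l_i$, and let $h_{i,s}=0$ for shorter $s$. Define $f$ recursively by $f(m)=\max\{h_{i,f|l}(m):i,l\le m\}$, where $f|l$ is the initial segment of length $l$. If $f\in D_i$, then $s=f|\max\{i,l_i\}$ gives a contradiction.

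Identify $\ell_\infty$ with $\ell_\infty(\omega\times\omega)$, and suppose that it has a $(1/2,1/n)$-partition $\cP$. Let $N(x)$ be the number of members of $\cP$ meeting $B(x,1/n)$. For $f\in\omega^\omega$, let $\chi_f$ be the indicator of $\{(m,t):t<f(m)\}$, and put
\[x(f_1,\dots,f_n)=\frac1n\sum_{j=1}^n\chi_{f_j}.\]
Let $P\in\cP$, $N\in\omega$, and let $s_{j+1},\dots,s_n$ be finite sequences with $|s_{j+1}|\ge\dots\ge|s_n|$. We define by downward recursion what it means for $(f_1,\dots,f_j)$ to \emph{admit the datum} $(P,N,s_{j+1},\dots,s_n)$. For $j=n$, it means that $x=x(f_1,\dots,f_n)$ lies in $P$ and $N(x)=N$. For $0\le j<n$, it means that
\[\{f:(f_1,\dots,f_j,f)\text{ admits }(P,N,s_{j+2},\dots,s_n)\}\]
is $s_{j+1}$-dominating.

We claim that every tuple admits a datum. This is clear for $n$-tuples. Assume it for $j$-tuples, fix $f_1,\dots,f_{j-1}$, and choose a datum for each $(f_1,\dots,f_{j-1},f)$. By $(*)$, it suffices to show that only countably many members $P$ occur in these data.

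Suppose that uncountably many occur. Then we can find $N$, sequences $s_{j+1},\dots,s_n$, distinct $P_0,\dots,P_N\in\cP$, and functions $f_j^0,\dots,f_j^N$ such that $(f_1,\dots,f_{j-1},f^i_j)$ admits $(P_i,N,s_{j+1},\dots,s_n)$. If $j<n$, we can also arrange that the $f^i_j$ agree on the first $|s_{j+1}|$ coordinates. For $l=j+1,\dots,n$ in turn, choose functions $f^i_l$ extending $s_l$ such that the extended tuples admit $(P_i,N,s_{l+1},\dots,s_n)$ and
\begin{equation}\label{interlace}\min_if^i_l(m)\ge\max_if^i_{l-1}(m)\qquad(m\ge|s_l|).\end{equation}
The points $x^i=x(f_1,\dots,f_{j-1},f^i_j,\dots,f^i_n)$ satisfy $x^i\in P_i$ and $N(x^i)=N$.

Fix $m$, and for $j\le l\le n$ consider the interval $I_l=[\min_if^i_l(m),\max_if^i_l(m))$. The value $\chi_{f^i_l}(m,t)$ depends on $i$ only if $t\in I_l$. If $l>j$ and $m<|s_l|$, then $I_j,\dots,I_l$ are all empty. Together with \eqref{interlace}, this shows that the intervals $I_l$ are pairwise disjoint. Hence $\|x^i-x^0\|\le1/n$ for all $i$. So $B(x^0,1/n)$ meets $N+1$ members of $\cP$, contrary to $N(x^0)=N$. The claim follows.

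In particular, the empty tuple admits a datum $(P,N,s_1,\dots,s_n)$. Choose $f_1,\dots,f_n$ with $x(f_1,\dots,f_n)\in P$. Put $m=|s_1|$ and $t=\max_jf_j(m)$. Using the same datum again, choose $g_1,\dots,g_n$ with $x(g_1,\dots,g_n)\in P$ and $g_j(m)>t$ for all $j$. These two elements of $P$ take the values $0$ and $1$ at $(m,t)$, although $P$ has diameter at most $1/2$. Thus $\ell_\infty$ fails the uniform Stone property, and (F1) gives the remaining assertions.
\end{proof}

\end{document}
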